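# Lebowitz Inequalities for Ashkin–Teller Systems Beyond the Random Cluster Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ashkin–Teller model with a repulsive four-spin coupling too strong for the random cluster and loop weights to be positive. We prove the Lebowitz and Gaussian inequalities, and the continuous divergence of the susceptibility, in an explicit region extending that of Chayes and Shtengel. On the triangular lattice this region contains the whole repulsive branch of the predicted critical curve. We also find a threshold, reached on graphs with enough triangles, beyond which the Lebowitz inequality is false for general graphs.

## 1. Introduction

Write $G_{ij}=\langle\sigma_i\sigma_j\rangle$. For Ising ferromagnets in zero field, Lebowitz [1] proved that

$$
\langle\sigma_i\sigma_j\sigma_k\sigma_\ell\rangle\le G_{ij}G_{k\ell}+G_{ik}G_{j\ell}+G_{i\ell}G_{jk}. \tag{1.1}
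$$

One consequence [2] is that the susceptibility $\chi$ cannot jump to infinity: it must diverge, at least as fast as $(\beta_c-\beta)^{-1}$. Chayes and Shtengel [3] carried both results over to the Ashkin–Teller model,

$$
-\beta\mathcal H=\sum_{\langle i,j\rangle}\big[J_{ij}(\sigma_i\sigma_j+\tau_i\tau_j)-U_{ij}\,\sigma_i\sigma_j\tau_i\tau_j\big]. \tag{1.2}
$$

Here $\sigma_i,\tau_i=\pm1$ live on a finite simple graph, $J_{ij}>0$, and the temperature is absorbed into the couplings. We often drop the bond subscripts. The hypothesis of [3] is $0\le\tanh U\le\tanh^2J$ on each bond, that is,

$$
1\le e^{4U}\le\cosh^2 2J. \tag{1.3}
$$

The upper bound is exactly what makes the weights nonnegative in the random cluster representation [4] and in the loop expansion. Later work has the same restriction. Lis [5] proved the Simon and Gaussian inequalities under (1.3), and Dober's sharpness theorem [6] assumes its anisotropic version. Past the upper bound, the only correlation inequality we know of is Griffiths' first, for $U\le J$ (see [6]).

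It was suggested in [3] that ferromagnetism probably ends where (1.3) does. We shall see that it does not, so there are transitions which these results miss. On the triangular lattice, for instance, duality and the star–triangle relation [7,8] predict the critical curve $e^{4U}=\frac12(e^{4J}-1)$. Along its repulsive branch $U/J$ runs through $[0,1)$, but (1.3) fails once $U/J>1/3$.

Put $\theta=\tanh 2J$. The central condition in this paper is

$$
1\le e^{4U}\le\cosh4J=(1+\theta^2)\cosh^22J. \tag{1.4}
$$

At weak coupling it allows twice as large a $U$ as (1.3). We prove (1.1), and the Gaussian inequalities of all orders, under either of the following hypotheses (Theorem 3.4).

**(A)** The graph and couplings are arbitrary and, on every bond,

$$
1\le e^{4U_{ij}}\le\big[1+\theta_{ij}\min(\theta_{ij},g_{ij})\big]\cosh^22J_{ij},\qquad g_{ij}=\tanh\sum_k\operatorname{artanh}(\theta_{ik}\theta_{kj}),
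$$

where $k$ runs over the common neighbors of $i$ and $j$.

**(B)** The graph is a torus $(\mathbb Z/2n\mathbb Z)^d$ with $n,d\ge2$, the couplings are uniform, and

$$
1\le e^{4U}\le e^{\kappa_d}\cosh^22J,\qquad 
\kappa_d=\frac{\log\big[1+\theta\tanh\big((2d-2)\operatorname{artanh}\theta^3\big)\big]}{2+(1+\theta)^{2d-1}+(1-\theta)^{2d-1}}.
$$

Hypothesis (A) includes (1.3) and is strictly weaker on every bond lying in a triangle. Suppose the couplings are uniform and each bond lies in $m$ triangles. Then (A) is all of (1.4) as soon as $\cosh^m4J\ge e^{4J}$. This holds for $J\ge0.31$ on the triangular lattice, where (A) then covers the entire branch above, and for $J\ge0.14$ on the face-centered cubic lattice. The gain in (B) is modest, but it yields new continuous transitions in every dimension $d\ge3$.

No theorem valid for all graphs can go past (1.4): if $|U|<J$ and (1.4) fails, then (1.1) fails on some graph (Theorem 4.2). Whether (1.4) by itself implies (1.1) is left open.

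The proof bounds the four-point function using two kinds of repulsion. In Section 2 we show by duplication that $\sigma$ and $\tau$ repel on every graph, precisely in the range (1.4). In Section 3 we show that $\sigma+\tau$ and $\sigma-\tau$ also repel, which is where short cycles enter, and we deduce the main results. Section 4 contains the converse.

We use two classical tools. The first is Griffiths' inequalities for Ising ferromagnets [9]: $\langle\sigma_A\rangle\ge0$ and $\langle\sigma_A;\sigma_B\rangle\ge0$, so correlations increase with the couplings. Here $\sigma_A=\prod_{i\in A}\sigma_i$, repeated sites are allowed, and the semicolon denotes covariance. The second is the FKG theorem [10]. If the logarithm of a strictly positive measure on $\{0,1\}^V$ has nonnegative mixed second differences (the *lattice condition*), then the measure is *associated*, meaning that increasing functions have nonnegative covariance.

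## 2. The Duplicated Representation

On a given bond write $a=\sigma_i\sigma_j$ and $b=\tau_i\tau_j$. Its Boltzmann weight is proportional to

$$
1+L(a+b)+Kab,\qquad L=\frac{\sinh2J}{\cosh2J+e^{2U}},\quad K=\frac{\cosh2J-e^{2U}}{\cosh2J+e^{2U}}. \tag{2.1}
$$

In these variables (1.3) reads $0\le K\le L^2$, (1.4) reads $|K|\le L^2$, and $|U|<J$ reads $|K|<L$. Summing over the interior spins of a chain of $n$ bonds gives one bond with parameters $(L^n,K^n)$.

Our concern is $K<0$, where a direct expansion of (2.1) has negative terms. Take an independent copy $(\sigma',\tau')$ and set $p_i=\sigma_i\sigma_i'$ and $q_i=\tau_i\tau_i'$, as in Ginibre [9]. We use $p,q,\sigma,\tau'$ as independent variables. Keeping one layer from each copy is a discrete form of the sign reversal used for rotators by Monroe and Dunlop [11].

With $b'=\tau_i'\tau_j'$, the two copies together give a bond the weight

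$$
\exp\big[J(1+p_ip_j)\,a+J(1+q_iq_j)\,b'-U(p_ip_j+q_iq_j)\,ab'\big]. \tag{2.2}
$$

**Proposition 2.1.** *If (1.4) holds on every bond of a finite graph, then for all $A$ and $B$,*

$$
\langle\sigma_A\rangle\ge0,\qquad\langle\sigma_A;\sigma_B\rangle\ge0,\qquad|\langle\sigma_A\tau_B\rangle|\le\langle\sigma_A\rangle\langle\tau_B\rangle. \tag{2.3}
$$

*Proof.* We claim that (2.2) is a combination of $1,a,b',ab'$ with nonnegative coefficients. When $(p_ip_j,q_iq_j)$ is $(+,-)$, $(-,+)$ or $(-,-)$, it equals $e^{2Ja}$, $e^{2Jb'}$ or $e^{2Uab'}$, and the claim is clear. In the remaining case it equals

$$
\tfrac12e^{-2U}\big[(\cosh4J+e^{4U})+(a+b')\sinh4J+(\cosh4J-e^{4U})\,ab'\big],
$$

and the claim follows from (1.4).

Expand the product over bonds and sum over $\sigma,\tau'$ with $p,q$ fixed. This gives $\langle\sigma_A\tau'_B\,F(p,q)\rangle\ge0$ for every $F\ge0$. The choice $F=1$, $B=\emptyset$ is the first inequality. The others follow from

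$$
\langle\sigma_A;\sigma_B\rangle=\langle\sigma_A\sigma_B(1-p_B)\rangle,\qquad
\langle\sigma_A\rangle\langle\tau_B\rangle\pm\langle\sigma_A\tau_B\rangle=\langle\sigma_A\tau_B'(1\pm q_B)\rangle.\qquad\square
$$

*Remark.* Under (1.3) these inequalities are due to Pfister and Velenik [4]. The range (1.4) is the best possible. If $A=B$ consists of the two ends of a chain of two bonds, the last inequality in (2.3) says $K^2\le L^4$.

The same device gives a comparison that will locate the transitions.

**Corollary.** *Under (1.4), $G_{ij}$ is at least the Ising two-point function with couplings $J-U$, and at most the one with couplings $\operatorname{artanh}L$.*

*Proof.* Given $\tau$, the field $\sigma$ is an Ising model with couplings $J-U\tau_i\tau_j\ge J-U>0$. This proves the lower bound.

For the upper bound, let $\sigma$ be the Ising system with bond weight $1+La$, and let $(\sigma',\tau')$ be the Ashkin–Teller system. With $\pi=p_ip_j$, their joint bond weight is

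$$
(1+La)(1+L\pi a+Lb'+K\pi ab')=(1+L^2\pi)+L(1+\pi)a+L(1+K\pi)b'+(L^2+K\pi)ab'.
$$

All coefficients are nonnegative, so $\langle\sigma_A\rangle-\langle\sigma'_A\rangle=\langle\sigma_A(1-p_A)\rangle\ge0$. $\square$

## 3. The Polarization Representation

We return to a single copy. Let $\eta_i=\sigma_i\tau_i$ be the polarization, $n_i=(1+\eta_i)/2$, and $P=\{i:n_i=1\}$. A bond joining $P$ to $P^c$ has weight $e^U$. Any other bond has weight $e^{-U}\cosh2J\,(1+\theta\sigma_i\sigma_j)$. Thus, given $P$, the field $\sigma$ consists of independent Ising ferromagnets on $P$ and $P^c$ with couplings $2J$.

Denote the expectation in the first of these by $\langle-\rangle_P$, and set

$$
Z(P)=2^{-|P|}\sum_{\sigma\in\{\pm1\}^P}\ \prod_{\langle i,j\rangle\subset P}(1+\theta_{ij}\sigma_i\sigma_j),\qquad e^{\kappa_{ij}}=\frac{e^{4U_{ij}}}{\cosh^22J_{ij}}.
$$

The law of the polarization is

$$
\mu(P)\propto Z(P)\,Z(P^c)\exp\Big[\tfrac12\sum_{\langle i,j\rangle}\kappa_{ij}(n_i+n_j-2n_in_j)\Big]. \tag{3.1}
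$$

The upper bound in (1.3) says $\kappa\le0$. For $\kappa>0$ the last factor is antiferromagnetic, and we must offset it with the attraction supplied by $Z$. For a path $\gamma$, let $\theta_\gamma$ be the product of the $\theta$'s along it. We write $Q+i$ for $Q\cup\{i\}$.

**Lemma 3.1.** *Let $i\ne j$ be sites outside a set $Q$, and put $\theta_{ij}=0$ if they are not adjacent. Let $\Gamma$ be a family of paths from $i$ to $j$ whose interiors are nonempty, pairwise disjoint and contained in $Q$. Then*

$$
\frac{Z(Q+i+j)\,Z(Q)}{Z(Q+i)\,Z(Q+j)}\ \ge\ 1+\theta_{ij}\tanh\sum_{\gamma\in\Gamma}\operatorname{artanh}\theta_\gamma .
$$

*Proof.* The function

$$
F_i=\tfrac12\sum_{\sigma_i=\pm1}\ \prod_{k\in Q,\ k\sim i}(1+\theta_{ik}\sigma_i\sigma_k) \tag{3.2}
$$

is a polynomial in the spins of $Q$ with nonnegative coefficients and constant term one. Moreover $Z(Q+i)=Z(Q)\langle F_i\rangle_Q$.

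Let $\langle-\rangle^\circ$ be the Ising state on $Q+i+j$ with the bond $\langle i,j\rangle$ removed. Then

$$
Z(Q+i+j)=Z(Q)\,\langle F_iF_j\rangle_Q\,\big(1+\theta_{ij}\langle\sigma_i\sigma_j\rangle^\circ\big).
$$

By Griffiths' inequalities, $\langle F_iF_j\rangle_Q\ge\langle F_i\rangle_Q\langle F_j\rangle_Q$. They also show that $\langle\sigma_i\sigma_j\rangle^\circ$ can only decrease when all bonds outside $\Gamma$ are deleted. After the deletion it equals the hyperbolic tangent in the statement. $\square$

The weaker bound with right side $1$ is a familiar route to FKG properties; see [1,12]. The surplus is what carries us past (1.3).

**Proposition 3.2.** *Under (A), the measure $\mu$ satisfies the lattice condition.*

*Proof.* Fix all variables except $n_i$ and $n_j$, and apply Lemma 3.1 to both $Z(P)$ and $Z(P^c)$. If $i$ and $j$ are not adjacent, this finishes the proof.

If they are adjacent, each common neighbor provides a path of length two in one of the two applications. So the exponential of the mixed second difference of $\log\mu$ is at least

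$$
e^{-\kappa_{ij}}(1+\theta_{ij}\tanh x_+)(1+\theta_{ij}\tanh x_-),
$$

where $x_\pm\ge0$ and $\tanh(x_++x_-)=g_{ij}$. Since $\tanh$ is subadditive, this is at least $e^{-\kappa_{ij}}(1+\theta_{ij}g_{ij})$, which is at least one by (A). $\square$

*Remark.* Let $J,U\to\infty$ on the triangular lattice with $x=e^{-2(J-U)}$ fixed. Then (A) becomes $2x^2\le1$. This is the case $n=2$ of the FKG condition found by Duminil-Copin, Glazman, Peled and Spinka [13] for the loop $O(n)$ model, the closest precedent for Proposition 3.2.

On $\mathbb Z^d$ the lattice condition is false for every $\kappa>0$. To see this, give $n=1$ to the other neighbors of $i$ and $n=0$ to the other neighbors of $j$, so that no cycle through $\langle i,j\rangle$ can contribute. Association nevertheless survives. The proof compares influences, in the spirit of Bezuidenhout, Grimmett and Kesten [14].

**Proposition 3.3.** *Under (B), condition (1.4) holds and $\mu$ is associated.*

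*Proof.* The numerator of $\kappa_d$ is at most $(2d-2)\theta^4$, and its denominator is at least $(2d-1)(2d-2)\theta^2$. Hence $\kappa_d\le\theta^2/3\le\log(1+\theta^2)$, which gives (1.4). By Proposition 3.2 we may assume $0<\kappa\le\kappa_d$.

No two odd sites are adjacent. So, by Lemma 3.1, the law of the odd variables given the even ones satisfies the lattice condition. We first show that this law is stochastically increasing in the even variables.

Fix an even site $i$ and the values at all other even sites. Let $\mu_0$ and $\mu_1$ be the laws of the odd variables for $n_i=0$ and $n_i=1$. For $0\le\lambda\le1$, the measure $\mu_\lambda\propto\mu_0^{1-\lambda}\mu_1^\lambda$ also satisfies the lattice condition. Let $P$ and $Q$ be the sets of sites other than $i$ where $n=1$ and $n=0$, and put $\phi(P)=\log[Z(P+i)/Z(P)]$. For an increasing function $H$ of the odd variables,

$$
\frac{d}{d\lambda}\mu_\lambda(H)=\operatorname{Cov}_\lambda\Big(H,\ \phi(P)-\phi(Q)-\kappa\sum_{j\sim i}n_j\Big). \tag{3.3}
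$$

We show in three steps that this is nonnegative.

*Step 1: extracting the plaquettes.* Each bond lies in $m=2d-2$ plaquettes. Set

$$
\psi(r)=\log\big[1+\theta\tanh(r\operatorname{artanh}\theta^3)\big],\qquad c=\psi(m)/m.
$$

By concavity, $\psi(r)\ge cr$ for $0\le r\le m$. Let $N(P)$ count the plaquettes with one corner at $i$ and the other three in $P$.

Suppose that adding an odd site $j$ to $P$ raises $N$ by $r$. If $r>0$, then $j\sim i$ and the new plaquettes provide $r\le m$ paths of length three from $i$ to $j$ with disjoint interiors. In all cases Lemma 3.1 shows that $\phi$ rises by at least $\psi(r)$. Thus $\phi-cN$ is increasing under the addition of odd sites. By FKG, (3.3) is at least

$$
c\operatorname{Cov}_\lambda\big(H,N(P)-N(Q)\big)-\kappa\sum_{j\sim i}\operatorname{Cov}_\lambda(H,n_j). \tag{3.4}
$$

*Step 2: a single-site bound.* Put $M_r=\frac12[(1+\theta)^r+(1-\theta)^r]$ and $M=M_{2d-1}$. When the product in (3.2) has $r$ factors, its expectation lies between $1$ and $M_r$. Consider a site $k$ that has exactly $r\le2d-1$ neighbors with $n=0$. By (3.1), the odds of $n_k=1$ given all other variables are at least $e^{\kappa(r-d)}/M_r$.

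These odds are at least $1/M$. For $r\ge d$ this is clear. For $r<d$, note that

$$
M_{s+1}/M_s=1+\theta\tanh 2Js\ge1+\theta^2\ge e^\kappa\qquad(s\ge1),
$$

so that $e^{\kappa(d-r)}M_r\le e^{\kappa d}M_{d-1}\le M$.

The single-site odds under $\mu_\lambda$ are weighted geometric means of those under $\mu_0$ and $\mu_1$. Hence, if $k$ has an even neighbor $\ell\ne i$ with $n_\ell=1$, then $n_k=1$ has $\mu_\lambda$-probability at least $p=1/(1+M)$, whatever the other odd variables are.

*Step 3: comparing covariances.* Consider a plaquette with consecutive corners $i,j,\ell,k$. If $n_\ell=1$, it contributes $n_jn_k$ to $N(P)-N(Q)$. Subtract a constant so that $\mu_\lambda(H)=0$. Then $\mu_\lambda(Hn_j)\ge0$, and FKG for $\mu_\lambda(\,\cdot\mid n_j=1)$ gives

$$
\mu_\lambda(Hn_jn_k)\ge\mu_\lambda(n_k\mid n_j=1)\,\mu_\lambda(Hn_j)\ge p\,\mu_\lambda(Hn_j).
$$

The same holds with $j$ and $k$ exchanged. The covariance of $H$ with this plaquette's contribution is therefore at least

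$$
\tfrac p2\big[\operatorname{Cov}_\lambda(H,n_j)+\operatorname{Cov}_\lambda(H,n_k)\big].
$$

If $n_\ell=0$, the contribution is $-(1-n_j)(1-n_k)$, and the same bound follows from the symmetry $n\to1-n$, $H\to-H$. Summing over plaquettes, (3.4) is at least

$$
\big(\tfrac12cmp-\kappa\big)\sum_{j\sim i}\operatorname{Cov}_\lambda(H,n_j).
$$

This is nonnegative because $\frac12cmp=\kappa_d$. The stochastic monotonicity is proved.

Now take any associated law and resample the odd variables from $\mu(\,\cdot\mid\text{even})$. For increasing $f$ and $g$, the new law satisfies

$$
\operatorname{Cov}(f,g)=\mathbb E\operatorname{Cov}(f,g\mid\text{even})+\operatorname{Cov}\big(\mathbb E[f\mid\text{even}],\mathbb E[g\mid\text{even}]\big).
$$

The first term is nonnegative by FKG. The second is nonnegative because both conditional expectations are increasing. So resampling the odd sublattice preserves association, and by symmetry so does resampling the even one. Alternate the two, starting from a product measure. The resulting laws converge to $\mu$, since $\mu$ is strictly positive. Hence $\mu$ is associated. $\square$

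We can now prove the main result. Let $W_A$ be the sum, over all pairings of $A$, of the product of the corresponding two-point functions. We set $W_\emptyset=1$, and $W_A=0$ when $|A|$ is odd.

**Theorem 3.4.** *Assume (A) or (B). Then*

$$
\langle\sigma_i\sigma_j\sigma_k\sigma_\ell\rangle\le\langle\sigma_i\sigma_j\tau_k\tau_\ell\rangle+G_{ik}G_{j\ell}+G_{i\ell}G_{jk}, \tag{3.5}
$$

*and the Lebowitz inequality (1.1) holds. More generally, $\langle\sigma_A\rangle\le W_A$ for every $A$.*

*Proof.* Either hypothesis implies (1.4) and the association of $\mu$, and we use nothing else. As in [1,5], rotate the spins:

$$
s_i=\frac{\sigma_i+\tau_i}{\sqrt2}=\sqrt2\,\sigma_in_i,\qquad t_i=\frac{\sigma_i-\tau_i}{\sqrt2}=\sqrt2\,\sigma_i(1-n_i).
$$

The symmetry $\tau\to-\tau$ exchanges $s$ and $t$, and $\langle s_is_j\rangle=G_{ij}$. Given $P$, the expectation of $s_At_B$ is $f_A(P)f_B(P^c)$, where

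$$
f_A(P)=2^{|A|/2}\,\mathbf 1_{A\subset P}\,\langle\sigma_A\rangle_P.
$$

By Griffiths' inequalities, $f_A$ is nonnegative and increasing. Association therefore gives

$$
0\le\langle s_At_B\rangle\le\langle s_A\rangle\langle s_B\rangle. \tag{3.6}
$$

Next, $\sigma_i\sigma_j-\tau_i\tau_j=s_it_j+t_is_j$. Multiply this by the same identity for $k,\ell$ and take expectations. Using the symmetries $\sigma\leftrightarrow\tau$ and $s\leftrightarrow t$, we get

$$
\langle\sigma_i\sigma_j\sigma_k\sigma_\ell\rangle=\langle\sigma_i\sigma_j\tau_k\tau_\ell\rangle+\langle s_is_kt_jt_\ell\rangle+\langle s_is_\ell t_jt_k\rangle.
$$

Now (3.6) gives (3.5), and (2.3) then gives (1.1).

For the last statement we show by induction that $\langle\sigma_A\rangle$ and $\langle s_A\rangle$ are both at most $W_A$. The idea of deducing Gaussian bounds from repulsion between components is Bricmont's [15]. Odd correlations vanish, and there is equality for $|A|=2$.

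Let $|A|=2r\ge4$, and put $X=\langle\sigma_A\rangle-W_A$ and $Y=\langle s_A\rangle-W_A$. Each pairing of $A$ can be split between $B$ and $A\setminus B$ in $2^r$ ways, so $\sum_{B\subset A}W_BW_{A\setminus B}=2^rW_A$. Expand $\sigma=(s+t)/\sqrt2$ and use (3.6) and the induction hypothesis:

$$
\langle\sigma_A\rangle\le2^{-r}\sum_{B\subset A}\langle s_B\rangle\langle s_{A\setminus B}\rangle\le W_A+2^{1-r}Y.
$$

Thus $X\le2^{1-r}Y$. Expanding $s=(\sigma+\tau)/\sqrt2$ and using (2.3) gives $Y\le2^{1-r}X$ in the same way. Hence $X\le4^{1-r}X$, which forces $X\le0$ and then $Y\le0$. $\square$

To treat the susceptibility we must differentiate in both couplings. In [3] the four-spin term is controlled by a one-sided random cluster estimate, which restricts the slope of the trajectory. The following two-sided bounds need no such restriction.

**Theorem 3.5.** *Assume (A) or (B). Then for all sites $i,j$ and all $k\ne\ell$,*

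$$
\begin{aligned}
|\langle\sigma_i\sigma_j;\sigma_k\sigma_\ell+\tau_k\tau_\ell\rangle|&\le G_{ik}G_{j\ell}+G_{i\ell}G_{jk},\\
|\langle\sigma_i\sigma_j;\sigma_k\sigma_\ell\tau_k\tau_\ell\rangle|&\le G_{ik}G_{jk}+G_{i\ell}G_{j\ell}.
\end{aligned}
$$

*Proof.* By (2.3), $\langle\sigma_i\sigma_j;\sigma_k\sigma_\ell\rangle\ge0\ge\langle\sigma_i\sigma_j;\tau_k\tau_\ell\rangle$. The modulus of their sum is thus at most their difference, which is bounded by (3.5).

For the second bound, put $f=f_{\{i,j\}}$. Given $P$, the expectation of $\sigma_i\sigma_j$ is $\frac12[f(P)+f(P^c)]$. Since $\mu$ is invariant under $P\to P^c$, the covariance in question is $\operatorname{Cov}_\mu(f,\eta_k\eta_\ell)$. Both functions $\eta_k+\eta_\ell\pm\eta_k\eta_\ell$ are increasing, so

$$
|\operatorname{Cov}_\mu(f,\eta_k\eta_\ell)|\le\operatorname{Cov}_\mu(f,\eta_k+\eta_\ell)=\langle s_is_j\eta_k\rangle+\langle s_is_j\eta_\ell\rangle.
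$$

Finally, $\langle s_is_j\eta_k\rangle=\langle\sigma_i\sigma_k\tau_j\tau_k\rangle\le G_{ik}G_{jk}$ by symmetry and (2.3). $\square$

Let $\mathcal G_n$ be a growing sequence of vertex-transitive tori of degree $\Delta$, with uniform couplings. Put $\chi_n=\sum_jG_{0j}$ and $\chi=\limsup_n\chi_n$. We say that correlations *decay exponentially* if $\sup_n\sum_je^{\epsilon|j|}G_{0j}<\infty$ for some $\epsilon>0$, where $|j|$ is the graph distance from $0$.

**Corollary I.** *Let $(J(\beta),U(\beta))$, $\beta_0\le\beta\le\beta_1$, be a $C^1$ trajectory along which (A) or (B) holds on every $\mathcal G_n$. Put $C=\Delta\max(|J'|+|U'|)$. Then $1/\chi$ is Lipschitz in $\beta$ with constant $C$. In particular, if $\chi(\beta_0)<\infty=\chi(\beta_1)$, there is a first point $\beta_c>\beta_0$ at which $\chi$ is infinite, and*

$$
\chi(\beta)\ge\frac1{C(\beta_c-\beta)}\qquad(\beta_0\le\beta<\beta_c).
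$$

*If correlations decay exponentially at $\beta_0$, they do so throughout $[\beta_0,\beta_c)$.*

*Proof.* Summing Theorem 3.5 over $j$ and over bonds $\langle k,\ell\rangle$ gives $|\chi_n'|\le C\chi_n^2$. So every $1/\chi_n$ is Lipschitz with constant $C$, and the same is true of their lower limit $1/\chi$. The statements about $\beta_c$ follow.

Fix $\beta<\beta_c$. The function $\inf_n1/\chi_n$ is continuous and positive on $[\beta_0,\beta]$, so the $\chi_n$ are uniformly bounded there. Put $D_n=\sum_j(e^{\epsilon|j|}-1)G_{0j}$. As long as $\epsilon,D_n\le1$, Theorem 3.5 and the triangle inequality give

$$
|D_n'|\le C\big[e^\epsilon(\chi_n+D_n)^2-\chi_n^2\big]\le C'(\epsilon+D_n),
$$

with $C'$ independent of $n$ and $\epsilon$. By hypothesis, $D_n(\beta_0)=O(\epsilon)$ uniformly in $n$. For small $\epsilon$, Gronwall's inequality therefore keeps every $D_n$ below one on $[\beta_0,\beta]$. $\square$

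It remains to check that the enlarged region contains new transitions.

**Corollary II.** *Each of the following trajectories lies entirely outside (1.3) and contains a point at which $\chi$ diverges as in Corollary I:*

1. *on the triangular lattice, $U=J/2$ with $0.31\le J\le0.56$;*
2. *on $\mathbb Z^d$ with $d\ge3$, the curve $e^{4U}=e^{\kappa_d}\cosh^22J$ with $0<J<\infty$.*

*Remark.* The ratio $1/2$ in the first example is chosen so that both endpoints can be handled by comparison with the Ising model. The inequalities themselves reach much further. On the predicted critical curve, put $y=e^{4J}\ge3$, so that $e^{4U}=(y-1)/2$. Condition (1.3) holds only for $y\le2+\sqrt5$, that is, up to $U=J/3$. For all larger $y$ we have $J>0.31$ and $(y-1)/2<\cosh4J$. So every point of the curve with $U>0$ is interior to the region (A). We neither prove nor use that this curve is the phase boundary.

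*Proof.* The critical Ising coupling is $\frac14\log3=\operatorname{artanh}(2-\sqrt3)$ on the triangular lattice [16], and is at most $0.253$ on $\mathbb Z^d$ for $d\ge3$ [17]. Below the critical coupling, Ising correlations decay exponentially [18]. Above it, the susceptibility is infinite. We transfer these facts by the Corollary to Proposition 2.1.

In the first example, the conditions $g\ge\theta$ and $e^{4U}\le\cosh4J$ both reduce to $e^{2J}\le\cosh4J$. This holds at $J=0.31$, and hence for larger $J$, because $x^{-1}\log\cosh x$ is increasing. Thus (A) holds. Condition (1.3) requires $e^J\le\cosh2J$, which fails at $J=0.56$ and hence below it. At $J=0.31$ we have $L<0.26<2-\sqrt3$, so $\chi$ is finite. At $J=0.56$ we have $J-U=0.28>\frac14\log3$, so $\chi$ is infinite.

In the second example, $L\to0$ as $J\to0$, so $\chi$ is finite for small $J$. Since $\kappa_d\le\frac14\log2$,

$$
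\lim_{J\to\infty}(J-U)\ge\tfrac14\big(\log4-\tfrac14\log2\big)>0.3.
$$

So $\chi$ is infinite for large $J$. In both cases Corollary I applies. $\square$

## 4. The Mean-Field Representation

Outside (1.4), the two layers attract across a chain of two bonds. In renormalization theory such an attraction is expected to grow and eventually to drive a first-order transition (see, e.g., [19]). We use one renormalization step to show that any attraction is incompatible with (1.1) holding on all graphs. The block spin construction is that of Simon and Griffiths [20].

Fix $J,U$ with $|U|<J$. Call a system *admissible* if it consists of a finite graph with these couplings, together with any number of extra factors

$$
\exp[\gamma_{ij}(\sigma_i\sigma_j+\tau_i\tau_j)],\qquad\gamma_{ij}\ge0.
$$

The extra factors can be simulated by ordinary bonds. Join $i$ and $j$ by $m=\lfloor\gamma L^{-n}\rfloor$ new chains of length $n$. Since $|K|<L<1$, their combined weight satisfies

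$$
\big[1+L^n(a+b)+K^nab\big]^m\longrightarrow e^{\gamma(a+b)}\qquad(n\to\infty). \tag{4.1}
$$

A *block spin* is a random vector $x=(x_1,x_2)=\sum_ic_i(\sigma_i,\tau_i)$ in an admissible system, with $c_i\ge0$ not all zero. Its law has the symmetries of the square. For any law with these symmetries, set

$$
u=3\langle x_1^2\rangle^2-\langle x_1^4\rangle,\qquad v=\langle x_1^2;x_2^2\rangle.
$$

Up to sign these are fourth cumulants. They are homogeneous under scaling, and unchanged when an independent isotropic Gaussian is added. If $\langle x_1^2\rangle=1$, then

$$
F(h):=\log\langle e^{h\cdot x}\rangle=\tfrac12|h|^2-\tfrac1{24}\big[u(h_1^4+h_2^4)-6v\,h_1^2h_2^2\big]+O(|h|^6). \tag{4.2}
$$

Let $S$ be the sum of $N$ independent copies of $x$, and weight their joint law by $\exp[|S|^2/(2N\alpha)]$ with $\alpha>0$. The resulting system is admissible. Adding an independent isotropic Gaussian of variance $1/(N\alpha)$ per component to the block spin $S/(N\alpha)$ produces the law

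$$
\rho_{N,\alpha}(dh)\propto\exp\big\{N\big[F(h)-\tfrac12\alpha|h|^2\big]\big\}\,dh. \tag{4.3}
$$

Thus $\rho_{N,\alpha}$ has the same $u$ and $v$ as some block spin.

**Lemma 4.1.** *If $u\ge0$ for every block spin, then $v\le0$ for every block spin.*

*Proof. Step 1: a Gaussian bound.* We claim that $F(h)\le\frac12|h|^2$ for every block spin with $\langle x_1^2\rangle=1$. If not, $\alpha^*=\sup_{h\ne0}2F(h)/|h|^2$ exceeds one. It is finite because $x$ is bounded and centered. Choose $1<\alpha_0<\alpha^*<\alpha_1$, and choose $\delta>0$ so that $F(h)\le\frac14(1+\alpha_0)|h|^2$ for $|h|\le\delta$.

Since $F\ge0$, the normalizing constant in (4.3) is at least $2\pi/(N\alpha_1)$ for $\alpha\in[\alpha_0,\alpha_1]$. Uniformly in such $\alpha$, it follows that

$$
\int_{|h|\le\delta}|h|^2\,d\rho_{N,\alpha}=O(1/N).
$$

At $\alpha=\alpha_1$ the same estimate holds over the whole plane, so $\langle|h|^2\rangle\to0$. At $\alpha=\alpha_0$ the normalizing constant grows exponentially, so $\rho_{N,\alpha_0}(|h|\le\delta)\to0$. By continuity, for large $N$ some $\alpha\in[\alpha_0,\alpha_1]$ has $\langle|h|^2\rangle=\delta^2/4$.

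For this $\alpha$, the region $|h|>\delta$ gives $\langle|h|^4\rangle\ge\delta^4/4-O(1/N)$. But $u\ge0$ gives

$$
\langle|h|^4\rangle\le4\langle h_1^4\rangle\le12\langle h_1^2\rangle^2=3\delta^4/16.
$$

This contradiction proves the claim. Taking $h_1=h_2$ in (4.2), we conclude that $v\le u/3$ for every block spin.

*Step 2: an extremal quartic law.* Suppose some block spin has $v>0$. Let $r^*$ be the supremum of $v/u$ over block spins with $u>0$. By Step 1, $0<r^*\le1/3$, and $v\le r^*u$ for all block spins. The same inequality then holds for all the laws (4.3).

Take a block spin with $\langle x_1^2\rangle=1$, $u>0$ and $v/u=r$, and fix $\lambda>0$. In (4.3) substitute $h=\epsilon y$, where $Nu\epsilon^4=\lambda$ and $\alpha=1+1/(N\epsilon^2)$. By Step 1 the exponent is at most $-\frac12|y|^2$. By (4.2) and dominated convergence, the moments of $y$ converge as $N\to\infty$ to those of

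$$
\nu_{r,\lambda}(dy)\propto\exp\Big[-\tfrac12|y|^2-\tfrac{\lambda}{24}\big(y_1^4+y_2^4-6r\,y_1^2y_2^2\big)\Big]dy.
$$

So $\nu_{r,\lambda}$ satisfies $v\le r^*u$. The quartic form is nonnegative for $r\le1/3$, so we may let $r\to r^*$ by dominated convergence. Hence $\nu_{r^*,\lambda}$ satisfies $v\le r^*u$ for every $\lambda>0$.

*Step 3: expansion in $\lambda$.* We expand $\nu_{r,\lambda}$ to second order. The remainder is controlled by $|e^{-z}-1+z-z^2/2|\le z^3/6$ for $z\ge0$. Wick's rule gives

$$
\begin{aligned}
u&=\lambda\big[1-2(1-r)\lambda\big]-\tfrac32(1+r^2)\lambda^2+O(\lambda^3),\\
v&=r\lambda\big[1-2(1-r)\lambda\big]+(2r^2-r)\lambda^2+O(\lambda^3).
\end{aligned}
$$

The brackets account for the tadpoles on the four legs, and the other quadratic terms are the three bubble diagrams. Therefore

$$
v-ru=\tfrac12\,r(1+r)(1+3r)\,\lambda^2+O(\lambda^3).
$$

For $r=r^*>0$ and small $\lambda$ this is positive, contradicting Step 2. $\square$

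**Theorem 4.2.** *Let $|U|<J$, and suppose that $U<0$ or $e^{4U}>\cosh4J$. Then the Lebowitz inequality (1.1) fails on some finite graph with the couplings $J,U$ on every bond.*

*Proof.* Suppose (1.1) holds on every such graph. By (4.1) it holds in every admissible system. Multiplying it by $c_ic_jc_kc_\ell$ and summing gives $u\ge0$ for every block spin. So $v\le0$ for every block spin, by Lemma 4.1.

Now let $i$ and $j$ be the ends of a chain of two bonds, and take $x=(\sigma_i+\sigma_j,\tau_i+\tau_j)$. Then

$$
v=4\langle\sigma_i\sigma_j;\tau_i\tau_j\rangle=4(K^2-L^4).
$$

This is positive because (1.4) fails, which is a contradiction. $\square$

## References

1. J. L. Lebowitz, *GHS and other inequalities*, Commun. Math. Phys. **35** (1974), 87–92.
2. J. Glimm and A. Jaffe, *$\varphi^4_2$ quantum field model in the single-phase region: differentiability of the mass and bounds on critical exponents*, Phys. Rev. D **10** (1974), 536–539.
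3. L. Chayes and K. Shtengel, *Lebowitz inequalities for Ashkin–Teller systems*, Physica A **279** (2000); arXiv:cond-mat/9911046.
4. C.-E. Pfister and Y. Velenik, *Random-cluster representation of the Ashkin–Teller model*, J. Stat. Phys. **88** (1997), 1295–1331.
5. M. Lis, *On boundary correlations in planar Ashkin–Teller models*, arXiv:2009.12131.
6. M. Dober, *On antiferromagnetic regimes in the Ashkin–Teller model*, Electron. J. Probab. **30** (2025); arXiv:2406.06266.
7. H. N. V. Temperley and S. E. Ashley, *Some exact results for the Ashkin–Teller model*, Proc. R. Soc. Lond. A **365** (1979), 371–380.
8. J.-P. Lv, Y. Deng and Q.-H. Chen, *Worm-type Monte Carlo simulation of the Ashkin–Teller model on the triangular lattice*, arXiv:1009.3172.
9. J. Ginibre, *General formulation of Griffiths' inequalities*, Commun. Math. Phys. **16** (1970), 310–328.
10. C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, *Correlation inequalities on some partially ordered sets*, Commun. Math. Phys. **22** (1971), 89–103.
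11. J. L. Monroe, *Correlation inequalities for two-dimensional vector spin systems*, J. Math. Phys. **16** (1975), 1809–1812; F. Dunlop, *Correlation inequalities for multicomponent rotators*, Commun. Math. Phys. **49** (1976), 247–256.
12. A. Glazman and P. Lammers, *Delocalisation and continuity in 2D: loop O(2), six-vertex, and random-cluster models*, arXiv:2306.01527.
13. H. Duminil-Copin, A. Glazman, R. Peled and Y. Spinka, *Macroscopic loops in the loop O(n) model at Nienhuis' critical point*, J. Eur. Math. Soc. **23** (2021); arXiv:1707.09335.
14. C. E. Bezuidenhout, G. R. Grimmett and H. Kesten, *Strict inequality for critical values of Potts models and random-cluster processes*, Commun. Math. Phys. **158** (1993), 1–16.
15. J. Bricmont, *The Gaussian inequality for multicomponent rotators*, J. Stat. Phys. **17** (1977), 289–300.
16. R. M. F. Houtappel, *Order-disorder in hexagonal lattices*, Physica **16** (1950), 425–455.
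17. J. Fröhlich, B. Simon and T. Spencer, *Infrared bounds, phase transitions and continuous symmetry breaking*, Commun. Math. Phys. **50** (1976), 79–95.
18. M. Aizenman, D. J. Barsky and R. Fernández, *The phase transition in a general class of Ising-type models is sharp*, J. Stat. Phys. **47** (1987), 343–374.
19. P. Arnold and Y. Zhang, *Monte Carlo study of very weak first-order transitions in the three-dimensional Ashkin–Teller model*, arXiv:hep-lat/9610032.
20. B. Simon and R. B. Griffiths, *The $(\varphi^4)_2$ field theory as a classical Ising model*, Commun. Math. Phys. **33** (1973), 145–164.
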